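# Non-real eigenvalues for a viscous fluid with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normal oscillations of a viscous incompressible fluid in a vessel, with surface tension on the free surface. Without surface tension, and for a spherical drop, only finitely many eigenvalues are non-real. We prove that this is false in general. After an arbitrarily small deformation of the wall, there are infinitely many non-real eigenvalues for every viscosity in a dense $G_\delta$ set. If the boundary is smooth and the free surface does not meet the wall, we prove that these viscosities form a set of Hausdorff dimension zero. In that case, for every viscosity and every $N$, the eigenvalues lie in a region $|\mathrm{Im}\,\lambda|\le C_N(1+\mathrm{Re}\,\lambda)^{-N}$.

## 1. Introduction

Let a fluid of density one be at rest in a bounded connected Lipschitz domain $\Omega\subset\mathbb R^3$. The boundary consists of a rigid wall $S$ and a free surface $\Gamma$, both non-empty and relatively open, and of their common boundary $\partial\Gamma$, which may be empty. The surface $\overline\Gamma$ and the contact line $\partial\Gamma$ are $C^\infty$. We assume that near every point of $\overline\Omega$ there are Cartesian coordinates $(x',x_3)$ in which

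$$
\Omega=\{\varphi_-(x')<x_3<\varphi_+(x')\},\qquad S\subset\{x_3=\varphi_-\},\qquad \Gamma\subset\{x_3=\varphi_+\},\tag{1.1}
$$

where $\varphi_\pm$ is Lipschitz or identically $\pm\infty$. This holds, for instance, if $S$ is smooth near $\partial\Gamma$ and the contact angle lies in $(0,\pi)$.

The small motions of the fluid are described by the boundary problem

$$
\begin{aligned}
&\partial_tu-\nu\Delta u+\nabla p=0,\quad \operatorname{div}u=0 &&\text{in }\Omega,\\
&u=0&&\text{on }S,\\
&(2\nu e(u)-p)n=(\sigma\Delta_\Gamma\zeta-a\zeta)n,\quad \partial_t\zeta=u_n&&\text{on }\Gamma .
\end{aligned}\tag{1.2}
$$

Here $\nu>0$ is the viscosity, $\sigma>0$ the surface tension, $n$ the outward unit normal, $u_n=u\cdot n$, and $e(u)$ the symmetric part of $\nabla u$. The displacement $\zeta$ of the free surface belongs to $H_\Gamma=\{\zeta\in H^1_0(\Gamma):\int_\Gamma\zeta=0\}$. The real function $a\in C^\infty(\overline\Gamma)$ accounts for curvature and external forces. We assume that the equilibrium is stable, that is, the form

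$$
b(\zeta,\eta)=\int_\Gamma(\sigma\nabla_\Gamma\zeta\cdot\nabla_\Gamma\bar\eta+a\zeta\bar\eta)
$$

is positive definite on $H_\Gamma$. The basic example is an open vessel with a horizontal free surface, where $a$ is the acceleration of gravity.

We call $\lambda$ an *eigenvalue* if (1.2) has a solution with $(u,\zeta)\ne0$ proportional to $e^{-\lambda t}$. Real eigenvalues describe aperiodic motions, and non-real ones describe damped oscillations.

For a heavy fluid without surface tension, S. G. Krein, Askerov and Laptev [Kr], [AKL] proved that only finitely many eigenvalues are non-real, whatever the shape of the vessel. With surface tension, the same conclusion was reached for a spherical drop by separation of variables (see [R], [KM]). It has been expected to hold for arbitrary vessels. We refer to [MBK] and [KK, Chapter 9] for this problem, which to our knowledge has remained open. The known general results are weaker: the spectrum is discrete and, under regularity assumptions, the root vectors are complete and all but finitely many eigenvalues lie in any given angle around $\mathbb R^+$.

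We show that finiteness fails. Suppose that near some point of $S$ we have $\Omega=\{x_3>\varphi(x')\}$ with $\varphi\in C^\infty$. Fix a small open disc $\omega\subset\mathbb R^2$ around the projection of this point and a small $\delta>0$. Give

$$
\mathcal O=\{h\in C^\infty(\mathbb R^2;\mathbb R):\ \operatorname{supp}h\subset\overline\omega,\ \sup|h|<\delta\}
$$

the $C^\infty$ topology. For $h\in\mathcal O$, let $\Omega_h$ be the domain obtained by replacing $\varphi$ with $\varphi+h$. The surface $\Gamma$ and the form $b$ are unchanged. Let $\mathcal I(\Omega)$ be the set of $\nu>0$ for which (1.2) has infinitely many non-real eigenvalues.

**Theorem 1.1.** *For every $h$ in a residual, hence dense, subset of $\mathcal O$, the set $\mathcal I(\Omega_h)$ is a dense $G_\delta$ subset of $(0,\infty)$.*

In particular, infinitely many oscillating modes occur at arbitrarily large viscosities. Our second result shows what remains true when there is no contact line.

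**Theorem 1.2.** *Assume that $\partial\Omega$ is $C^\infty$ and $\partial\Gamma=\emptyset$.*

*(i) For every $\nu>0$ and $N\in\mathbb N$ there is $C_N>0$ such that all eigenvalues lie in*

$$
\mathcal R_N=\{\lambda\in\mathbb C:\ |\mathrm{Im}\,\lambda|\le C_N(1+\mathrm{Re}\,\lambda)^{-N},\ \mathrm{Re}\,\lambda>0\}.
$$

*(ii) The set $\mathcal I(\Omega)$ has Hausdorff dimension zero.*

The starting point is the argument by which Colombini, Petkov and Rauch [CPR], following Vodev [V] and Petkov [P], obtained a region of the form $\mathcal R_N$ for Maxwell's equations with dissipative boundary conditions. Where the boundary symbol is not elliptic, they use a quadratic form that is real on the real axis up to a negligible error, and whose derivative in the spectral parameter has a definite sign.

For (1.2) this derivative has opposite signs on two kinds of motion. Viscous modes have spatial frequency about $|\lambda|^{1/2}$, while capillary modes live near $\Gamma$ at frequency about $|\lambda|$. In Section 3 we separate the two with the help of the Dirichlet-to-Neumann map and apply the argument of [CPR] to each. This proves Theorem 1.2, and shows that a large non-real eigenvalue requires a near coincidence of the two kinds.

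In Section 4 we prove that such coincidences must produce non-real eigenvalues, unless a related problem with two parameters has multiple solutions. The Appendix excludes multiple solutions for a generic wall.

Several ingredients are classical. The loss of reality at a collision of eigenvalues of opposite type goes back to M. G. Krein; see [BV] for its description by eigencurves. The completeness argument is that of Keldysh and Agmon [A]. The Appendix combines the von Neumann–Wigner count of codimensions with Henry's rapidly oscillating boundary perturbations [H]. Generic simplicity for the Stokes operator itself is due to Ortega and Zuazua [OZ] and to Chitour, Kateb and Long [CKL].

## 2. Equation with two spectral parameters

Denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and norm of $L^2(\Omega;\mathbb C^3)$. Set

$$
\mathcal V=\{u\in H^1(\Omega;\mathbb C^3):\ \operatorname{div}u=0,\ u|_S=0\},\qquad E(u,v)=2\int_\Omega e(u):\overline{e(v)} .
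$$

By Korn's inequality, $E$ is an equivalent scalar product on $\mathcal V$. Introduce

$$
\mathcal V_0=\{u\in\mathcal V:\ u_n|_\Gamma=0\},\qquad \mathcal W=\{u\in\mathcal V:\ u_n|_\Gamma\in H_\Gamma\}.
$$

We write $b(u,v)=b(u_n,v_n)$, $E(u)=E(u,u)$ and $b(u)=b(u,u)$. The space $\mathcal W$ carries the scalar product $E+b$.

Every field in $H^{1/2}(\partial\Omega)$ with zero total flux has a solenoidal $H^1$ extension, given by a bounded linear operator [G, Section III.3]. Apply this to $\zeta n$, extended by zero to $S$. We obtain a bounded operator $P:H_\Gamma\to\mathcal W$ with $(P\zeta)_n=\zeta$, so $\mathcal W=\mathcal V_0\dotplus PH_\Gamma$. As an operator into $\mathcal V$, $P$ factors through the embedding $H^1(\partial\Omega)\subset H^{1/2}(\partial\Omega)$. Its singular values are therefore $O(j^{-1/4})$.

For $z,w\in\mathbb C$ with $w\ne0$, put

$$
Q_{z,w}(u,v)=E(u,v)-z(u,v)-w\,b(u,v),
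$$

$$
\mathcal K(z,w)=\{u\in\mathcal W:\ Q_{z,w}(u,v)=0\ \text{ for all }v\in\mathcal W\}.
$$

The weak form of the eigenvalue problem is

$$
\nu E(u,v)+b(\zeta,v_n)=\lambda(u,v)\quad(v\in\mathcal W),\qquad u_n=-\lambda\zeta .
$$

For $\lambda=0$ it has only the trivial solution. Eliminating $\zeta$, we see that $\lambda=\nu z$ is an eigenvalue if and only if

$$
\mathcal K(z,\kappa/z)\neq\{0\},\qquad \kappa:=\nu^{-2}.\tag{2.1}
$$

From now on we call such a $z$ an eigenvalue for $\kappa$. If $z=|z|e^{i\theta}$ and $w=\kappa/z$, then

$$
Q_{z,w}(u,u)=E(u)-e^{i\theta}\alpha(u)-e^{-i\theta}\beta(u),\qquad \alpha(u)=|z|\,\|u\|^2,\quad \beta(u)=|w|\,b(u).\tag{2.2}
$$

In particular, every eigenvalue has positive real part.

**Linearization.** Let $\mathcal L$ be the closure of $\mathcal W$ in $L^2$, and let $\mathcal H=\mathcal L\oplus H_\Gamma$. Define $G:\mathcal H\to\mathcal H$ by $G(f,g)=(u,\zeta)$, where

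$$
u\in\mathcal W,\qquad u_n=-g,\qquad E(u,v)+\kappa\, b(\zeta,v_n)=(f,v)\quad(v\in\mathcal W).\tag{2.3}
$$

Testing with $v\in\mathcal V_0$ determines $u\in -Pg+\mathcal V_0$. Then $\zeta$ is determined by $\kappa b(\zeta,\eta)=(f,P\eta)-E(u,P\eta)$.

The first component of $G$ factors through the embedding $\mathcal V\subset L^2$, and the second through the adjoint of $P:H_\Gamma\to\mathcal V$. So $G$ belongs to the Schatten class $\mathfrak S_5$. It is injective and depends continuously on $\kappa$. The eigenvalues (2.1) are the inverses of the eigenvalues of $G$, with eigenvectors $(u,-u_n/z)$. Thus every bounded set contains only finitely many of them.

Consider on $\mathcal H$ the indefinite product

$$
[(f,g),(f',g')]=(f,f')-\kappa\, b(g,g').
$$

If $G(f',g')=(u',\zeta')$, then (2.3) gives

$$
[G(f,g),(f',g')]=E(u,u')+\kappa b(u_n,\zeta')+\kappa b(\zeta,u'_n).
$$

Hence $G$ is symmetric for $[\cdot,\cdot]$. For a real eigenvalue $z$ with eigenvector $X=(u,-u_n/z)$ we have

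$$
[X,X]=\|u\|^2-\kappa z^{-2}b(u)=-\frac{d}{dz}Q_{z,\kappa/z}(u,u).\tag{2.4}
$$

When the eigenspace is one-dimensional, we call $z$ *viscous* if (2.4) is positive and *capillary* if it is negative. Such an eigenvalue is algebraically simple, since $X=(G-z^{-1})Y$ would imply $[X,X]=0$.

**Reduction to a matrix.** In the decomposition $u=u_0+P\zeta$, $v=v_0+P\eta$, the form $Q_{z,w}$ is a compact perturbation of $E(u_0,v_0)-wb(\zeta,\eta)$. It therefore defines a Fredholm operator of index zero from $\mathcal W$ to its antidual $\mathcal W^*$.

Let $z_0,w_0>0$, and let $f_1,\dots,f_m$ be a real basis of $\mathcal K(z_0,w_0)$. Choose real fields $\psi_i\in C_0^\infty(\Omega)$ with $(f_j,\psi_i)=\delta_{ij}$. The map

$$
(u,c)\longmapsto\Big(Q_{z,w}(u,\cdot)-\sum_ic_i(\psi_i,\cdot),\ \big((u,\psi_i)\big)_{i}\Big)\tag{2.5}
$$

from $\mathcal W\times\mathbb C^m$ to $\mathcal W^*\times\mathbb C^m$ has index zero. Testing with the $f_j$ shows that it is injective at $(z_0,w_0)$, so it is invertible nearby. Hence there are unique $u_j\in\mathcal W$ and $F_{ij}\in\mathbb C$ with

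$$
Q_{z,w}(u_j,v)=\sum_iF_{ij}(\psi_i,v)\quad(v\in\mathcal W),\qquad (u_j,\psi_i)=\delta_{ij}.\tag{2.6}
$$

They are holomorphic in $(z,w)$ and real for real $(z,w)$. The map $c\mapsto\sum c_ju_j$ identifies $\ker F$ with $\mathcal K(z,w)$. Differentiating (2.6) and taking $v=f_i$ gives, at $(z_0,w_0)$,

$$
\partial_zF_{ij}=-(f_j,f_i),\qquad \partial_wF_{ij}=-b(f_j,f_i).\tag{2.7}
$$

**Lemma 2.1.** *There is $C>0$ such that, for every $w>0$ and $z_0\ge C$, we have $\mathcal K(z,w)\ne\{0\}$ for some real $z$ with $|z-z_0|\le Cz_0^{1/2}$.*

*Proof.* We may assume $\mathcal K(z_0,w)=\{0\}$. Then $Q_{z_0,w}(Kf,v)=(f,v)$ defines a compact self-adjoint operator $K$ on $L^2$. Fix $0\neq\chi\in C_0^\infty(\Omega)$ and put $\phi=\operatorname{curl}\,(0,0,\chi e^{i\sqrt{z_0}x_1})$. For large $z_0$,

$$
K(-\Delta-z_0)\phi=\phi,\qquad \|(-\Delta-z_0)\phi\|\le Cz_0^{1/2}\|\phi\|.
$$

So $K$ has an eigenvalue $\mu$ with $|\mu|^{-1}\le Cz_0^{1/2}$. Take $z=z_0+\mu^{-1}$. ∎

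## 3. Eigenvalue-free regions

We begin with an estimate on rays, for which a contact line is allowed. Set

$$
N_r(u)^2=E(u)+r\|u\|^2+r^{-1}b(u).
$$

**Proposition 3.1.** *Fix $\kappa>0$ and $\theta$ with $\sin\theta\ne0$. For $z=re^{i\theta}$ with $r$ large and all $u\in\mathcal W$,*

$$
N_r(u)\le C\sup_{0\ne v\in\mathcal W}\frac{|Q_{z,\kappa/z}(u,v)|}{N_r(v)} .
$$

*Proof.* We construct a test field that keeps the frequencies of $u$ of order $r^{1/2}$ and removes those of order $r$.

Take finitely many real $\chi_l\in C_0^\infty$, each supported in a neighbourhood where (1.1) holds, with $\sum\chi_l^2=1$ near $\overline\Omega$. In the $l$-th coordinates choose $0\le\rho^l\in C_0^\infty$ with integral one, supported in $\{y_3>L|y'|\}$, where $L$ exceeds the Lipschitz constants of $\varphi_\pm$. Put $\rho_t^l=t^{-3}\rho^l(\cdot/t)$ and

$$
J_tu=\sum_l\chi_l\,\rho^l_t*(\chi_lu),
$$

where $\chi_lu$ is extended by zero outside $\Omega$.

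Since $u|_S=0$, this extension belongs to $H^1(\{x_3<\varphi_+\})$. At a point of $\{x_3<\varphi_+\}$ the convolution uses only values in the same set. So it commutes there with differentiation. It also vanishes near $\{x_3=\varphi_-\}$. Thus $J_tu$ is smooth on $\overline\Omega$, vanishes near $\overline S$, and for small $t$

$$
\|J_tu\|_{H^1}+t\|J_tu\|_{H^2}+t^{-1}\|J_tu-u\|+t^{-1}\|\operatorname{div}J_tu\|\le CE(u)^{1/2}.\tag{3.1}
$$

For the last term we used $\sum\chi_l\nabla\chi_l=0$ and

$$
\operatorname{div}J_tu=\sum_l\big(\nabla\chi_l\cdot\rho^l_t*(\chi_lu)+\chi_l\,\rho^l_t*(\nabla\chi_l\cdot u)\big).
$$

The trace inequality $\|f\|^2_{L^2(\partial\Omega)}\le C\|f\|\,\|f\|_{H^1}$ now gives $\|J_tu\|^2_{H^1(\Gamma)}\le Ct^{-1}E(u)$. With $g_l=\mathbf 1_\Omega\, e(\chi_lu)$, Plancherel's formula yields

$$
E(u,J_tu)=2(2\pi)^{-3}\sum_l\int\overline{\widehat{\rho^l}(t\xi)}\,|\widehat g_l(\xi)|^2d\xi+O\big(\|u\|E(u)^{1/2}\big).\tag{3.2}
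$$

Let $v_0$ be the mean of $J_tu$ over $r^{-3/4}\le t\le r^{-2/3}$ with respect to $dt/t$. The integral $\int_0^\infty|\mathrm{Im}\,\widehat{\rho^l}(t\xi)|\,dt/t$ is bounded uniformly in $\xi$. So (3.2) gives

$$
|\mathrm{Im}\,E(u,v_0)|\le C(\log r)^{-1}N_r(u)^2 .
$$

Fix a smooth field $\eta$ that vanishes near $\overline S$ and has flux one through $\Gamma$. The divergence has a bounded right inverse from the mean-zero functions in $L^2(\Omega)$ to $H_0^1(\Omega)$ [G, Section III.3]. Hence there are $c\in\mathbb C$ and $v_1\in H^1_0$ with

$$
v:=v_0-c\eta-v_1\in\mathcal W,\qquad |c|+\|v_1\|_{H^1}\le Cr^{-2/3}E(u)^{1/2}.
$$

Normalize $N_r(u)=1$. Then, uniformly in $u$,

$$
N_r(v)\le C,\qquad \|v-u\|\le Cr^{-2/3},\qquad b(v)\le Cr^{3/4},\qquad \mathrm{Im}\,E(u,v)=o(1).
$$

It follows that $z(u,v-u)=O(r^{-1/6})$ and $z^{-1}b(u,v)=O(r^{-1/8})$. Therefore

$$
\mathrm{Im}\,Q_{z,\kappa/z}(u,v)=-r\sin\theta\,\|u\|^2+o(1).
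$$

If $A$ denotes the supremum in the statement, we obtain $r\|u\|^2\le CA+o(1)$. The imaginary part of (2.2) gives the same bound for $r^{-1}b(u)$, and the real part then gives it for $E(u)$. Thus $1\le CA+o(1)$. ∎

**Corollary 3.2.** *Fix $\kappa>0$. The root vectors of $G$ are complete in $\mathcal H$. If all but finitely many eigenvalues are viscous or capillary, then there are infinitely many of each type.*

*Proof.* Let $Y=(f,g)$ be $[\cdot,\cdot]$-orthogonal to all root vectors. By the symmetry of $G$, its Riesz projections at non-zero eigenvalues annihilate $Y$. So $X(z)=G(I-zG)^{-1}Y$ is entire.

Since $G\in\mathfrak S_5$, both $\det_5(I-zG)$ and $\det_5(I-zG)(I-zG)^{-1}$ are entire of finite order [DS, Section XI.9]. Hence $X$ has finite order. Writing $X(z)=(u,\zeta)$, we get from (2.3)

$$
Q_{z,\kappa/z}(u,v)=(f,v)+\kappa z^{-1}b(g,v_n),\qquad \zeta=-z^{-1}(u_n+g).
$$

On each non-real ray, Proposition 3.1 gives $N_{|z|}(u)=O(|z|^{-1/2})$, so $X(z)=O(|z|^{-1})$. The Phragmén–Lindelöf principle implies $X\equiv0$. Thus $GY=0$ and $Y=0$, which proves completeness.

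Eigenvectors for distinct real eigenvalues are $[\cdot,\cdot]$-orthogonal. If all but finitely many eigenvalues were of one type, then $[\cdot,\cdot]$ would be semidefinite on a closed subspace of finite codimension. This is impossible, because $\mathcal L$ and $H_\Gamma$ both have infinite dimension. ∎

**For the rest of this section, $\partial\Omega$ is smooth and $\partial\Gamma=\emptyset$.** For integers $s\ge0$ let $\mathcal V^s=\mathcal V\cap H^{1+s}(\Omega)$, with norm $|\cdot|_s$, where $|u|_0=E(u)^{1/2}$. Let $M$ and $B$ be the non-negative self-adjoint operators in $(\mathcal V,E)$ associated with the forms $(u,v)$ and $b(u,v)$. The form domain of $B$ is $\mathcal W$, and

$$
\mathcal K(z,w)=\ker(I-zM-wB).
$$

We use elliptic regularity for the Stokes system with Dirichlet, slip or traction conditions on the components of the boundary [ADN], [GS]. The field $Mu$ solves the Stokes system with force $u$ and zero traction on $\Gamma$. Hence

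$$
M:\mathcal V^s\to\mathcal V^{s+2}\quad\text{is bounded}.\tag{3.3}
$$

Write $u=u_0+u_1$, where $u_0\in\mathcal V_0=\ker B$ and $u_1\perp\mathcal V_0$. Then $u_1$ solves the homogeneous Stokes system with normal velocity $f=u_n$ and zero tangential stress on $\Gamma$. So $|u_1|_s\simeq\|f\|_{H^{s+1/2}(\Gamma)}$.

Let $H_*^t$ denote the mean-zero elements of $H^t(\Gamma)$. The Dirichlet-to-Neumann map $\mathcal N$ sends $f$ to the normal stress of $u_1$, normalized to have mean zero. It satisfies $\langle\mathcal Nf,f\rangle=E(u_1)$, and by regularity it is an isomorphism $H_*^{s+1/2}\to H_*^{s-1/2}$.

In terms of $f$, the operator $B$ acts on $\mathcal V_0^\perp$ as $\mathcal N^{-1}\mathcal B$. Here $\mathcal B$ is $-\sigma\Delta_\Gamma+a$ followed by subtraction of the mean, an isomorphism $H_*^{t+2}\to H_*^t$. Consequently $u\in\mathcal V^s$ if and only if $u_0\in\mathcal V^s$ and $u\in D(B^s)$, and

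$$
|u|_s\simeq|u_0|_s+|B^su|_0,\qquad s\ge1.\tag{3.4}
$$

Moreover, $B$ has $O(\Lambda^2)$ eigenvalues in $(0,\Lambda]$. The operator $M$ has $O(\Lambda^{3/2})$ eigenvalues larger than $1/\Lambda$.

Fix a compact interval $I_0\subset(0,\infty)$. All estimates below are uniform for

$$
\kappa\in I_0,\qquad r\le|z|\le2r,\qquad w=\kappa/z,\qquad r\gg1 .
$$

Let $\Pi=\mathbf 1(B>r^{3/4})$, and split the two operators as follows:

$$
M_1=M\,\mathbf 1(M\ge r^{-5/4}),\quad M_2=M-M_1,\qquad B_1=B\Pi,\quad B_2=B(I-\Pi).
$$

The operator $T=I-zM_2-wB_2$ equals $I+O(r^{-1/4})$ in $\mathcal V$, so it is invertible.

**Lemma 3.3.** *The operators $B_1T^{-1}M_1$ and $M_1T^{-1}\Pi$ have norm $O(r^{-\infty})$ in $\mathcal V$.*

*Proof.* Fix $m\ge1$, put $\Lambda=r^{5/8}$, and equip $\mathcal V^{2m}$ with the norm $|u|_*=|u|_0+\Lambda^{-2m}|u|_{2m}$. By (3.3) and interpolation,

$$
|M_1u|_{2m}\le C|M^{-m}M_1u|_0\le C\Lambda^{2m-2}|u|_0,\qquad |Mu|_{2m}\le C|u|_{2m-2}\le C\Lambda^{2m-2}|u|_* .
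$$

Hence $|M_1u|_*\le C|u|_0$ and $|M_2u|_*\le C\Lambda^{-2}|u|_*$. By (3.4), $|B_2u|_*\le Cr^{3/4}|u|_*$. So $T=I+O(r^{-1/4})$ also for the norm $|\cdot|_*$. Therefore

$$
|B_1T^{-1}M_1u|_0\le Cr^{\frac34(1-2m)}|T^{-1}M_1u|_{2m}\le Cr^{\frac{3-m}{4}}|u|_0 .
$$

The same bound holds for $\Pi (T^*)^{-1}M_1$, whose adjoint is $M_1T^{-1}\Pi$. ∎

*Proof of Theorem 1.2 (i).* Let $u\in\mathcal K(z,w)$ with $E(u)=1$. Then $Tu=zM_1u+wB_1u$, so

$$
u=u^v+u^c,\qquad u^v=zT^{-1}M_1u,\qquad u^c=wT^{-1}B_1u .
$$

Since $|wB_1u|_0\le|u-zMu|_0\le Cr$, both parts are $O(r)$ in $\mathcal V$. By Lemma 3.3, $B_1u^v$ and $M_1u^c$ are $O(r^{-\infty})$. Also

$$
\begin{aligned}
(I-zM-wB_2)u^v&=zM_1u^c=O(r^{-\infty}),\\
(I-zM_2-wB)u^c&=wB_1u^v=O(r^{-\infty}).
\end{aligned}\tag{3.5}
$$

It follows that $Q_{z,w}(f,f)=O(r^{-\infty})$ for $f=u^v$ and for $f=u^c$. In the notation of (2.2), we also have

$$
\beta(u^v)\le Cr^{-1/4}E(u^v)+O(r^{-\infty}),\qquad \alpha(u^c)\le Cr^{-1/4}E(u^c)+O(r^{-\infty}).\tag{3.6}
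$$

Inserting this in (2.2), we find for both choices of $f$

$$
|\alpha(f)-\beta(f)|\ge\tfrac12E(f)-O(r^{-\infty}),\qquad \alpha(f)+\beta(f)\le2E(f)+O(r^{-\infty}).\tag{3.7}
$$

The first inequality expresses the definiteness of the derivative (2.4) on each part. The imaginary part of (2.2) reads

$$
\sin\theta\,\big(\alpha(f)-\beta(f)\big)=O(r^{-\infty}).
$$

One of the two parts has $E(f)\ge1/4$, so $\mathrm{Im}\,z=O(r^{-\infty})$. Bounded sets contain finitely many eigenvalues, and (i) follows. ∎

*Proof of Theorem 1.2 (ii).* Keep the same notation and assume that $z$ is not real. Then (2.2) gives $\alpha(u)=\beta(u)\ge1/2$.

If $|u^v|_0\le1/4$, then $|u^c|_0\le5/4$, and (3.6) and (3.7) yield

$$
\alpha(u)^{1/2}\le\alpha(u^v)^{1/2}+\alpha(u^c)^{1/2}\le 8^{-1/2}+o(1).
$$

This is a contradiction. The same argument with $\beta$ applies to $u^c$. Thus both parts have norm at least $1/4$.

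Next we truncate $B$ from above. We have $u_0=z(Mu)_0$ and $Bu=w^{-1}(u-zMu)$. So (3.3) and (3.4) give $|u|_{s+1}\le C_sr^2|u|_s$, and hence $|B^mu|_0\le C_mr^{2m}$. With $B_3=B\,\mathbf 1(B\le r^3)$ we obtain $(B-B_3)u=O(r^{-\infty})$. The same holds for $u^v$, and therefore for $u^c$. We may thus replace $B$ by $B_3$ in (3.5).

For $x,y>0$, let $\mu_j(x,y)$ and $\tilde\mu_k(x,y)$ be the eigenvalues, in decreasing order, of the compact non-negative operators $xM+yB_2$ and $xM_2+yB_3$. Take $x=\mathrm{Re}\,z$ and $y=\kappa/x$. By (3.5) and the bound on $\mathrm{Im}\,z$, there are $j,k$ with

$$
|\mu_j(x,y)-1|+|\tilde\mu_k(x,y)-1|\le\varepsilon_r,\qquad\varepsilon_r=O(r^{-\infty}).\tag{3.8}
$$

Since $yB_2$ and $xM_2$ are $O(r^{-1/4})$, we have $j\le Cr^{3/2}$ and $k\le\operatorname{rank}B_3\le Cr^6$.

Suppose that two such points $(x,y)$ and $(x',y')$ satisfy (3.8) with the same $j,k$. Put $d=|\log(x/x')|+|\log(y/y')|$. We have $\mu_j(x,y)=x\mu_j(1,y/x)$, and by the min-max principle $\mu_j(1,\cdot)$ is Lipschitz with constant $r^{3/4}$. As $x,x'\simeq r$ and $y,y'\simeq r^{-1}$, this gives

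$$
|\log(x/x')|\le C\varepsilon_r+Cr^{-1/4}d .
$$

Similarly $\tilde\mu_k(x,y)=y\tilde\mu_k(x/y,1)$, and $\tilde\mu_k(\cdot,1)$ is Lipschitz with constant $r^{-5/4}$. This gives the same bound for $|\log(y/y')|$. Hence $d\le C\varepsilon_r$, and the corresponding values of $\kappa=xy$ differ by $O(\varepsilon_r)$.

Thus the $\kappa\in I_0$ that have a non-real eigenvalue with $r\le|z|\le2r$ are covered by $O(r^8)$ intervals of length $O(r^{-\infty})$. If $\kappa$ has infinitely many non-real eigenvalues, it belongs to these covers for infinitely many $r=2^l$. For every $s>0$, the sum over $l$ of the $s$-th powers of the lengths converges. So the set of such $\kappa$ has zero $s$-dimensional Hausdorff measure. Since $s$ and $I_0$ are arbitrary, (ii) follows. ∎

## 4. Existence of non-real eigenvalues

We return to the general geometry of Section 1.

**Proposition 4.1.** *Assume that*

$$
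\dim\mathcal K(z,w)\le1\qquad\text{for all }z,w>0.\tag{4.1}
$$

*Then $\mathcal I(\Omega)$ is a dense $G_\delta$ subset of $(0,\infty)$.*

*Proof.* Let $U_R$ be the set of $\kappa>0$ that have a non-real eigenvalue with $|z|>R$. It is open, since $G$ is compact and continuous in $\kappa$. We have $\nu\in\mathcal I(\Omega)$ if and only if $\nu^{-2}\in\bigcap_{R\in\mathbb N}U_R$. By Baire's theorem it suffices to prove that each $U_R$ is dense.

Suppose, on the contrary, that a neighbourhood of an interval $[\kappa_1,\kappa_2]$, with $0<\kappa_1<\kappa_2$, does not meet $U_R$. Set

$$
\Sigma=\{(z,\kappa)\in(R,\infty)\times[\kappa_1,\kappa_2]:\ \mathcal K(z,\kappa/z)\ne\{0\}\}.
$$

This set is closed in $(R,\infty)\times[\kappa_1,\kappa_2]$.

*Step 1. Every point of $\Sigma$ is viscous or capillary.* Let $(z_0,\kappa_0)\in\Sigma$ have real eigenfunction $u$. By (4.1), the matrix $F$ in (2.6) is a scalar. The nearby complex eigenvalues are the zeros of $f(z,\kappa)=F(z,\kappa/z)$. By (2.7), at $(z_0,\kappa_0)$,

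$$
z\,\partial_zf=\beta(u)-\alpha(u),\qquad \kappa\,\partial_\kappa f=-\beta(u).
$$

Suppose that $\alpha(u)=\beta(u)$. Then $\partial_\kappa f\ne0$, so the zero set is locally a graph $\kappa=k(z)$, with $k$ holomorphic and $k'(z_0)=0$. The function $k$ is not constant, because the spectrum is discrete. Near $z_0$ the set $k^{-1}(\mathbb R)$ then consists of at least two curves crossing at $z_0$. It therefore contains non-real points arbitrarily close to $z_0$. These give points of $U_R$ arbitrarily close to $\kappa_0$, a contradiction.

Consequently $\Sigma$ is locally a graph $z=z(\kappa)$, and

$$
\frac{d\log z}{d\log\kappa}=\frac{\beta(u)}{\beta(u)-\alpha(u)}\quad
\begin{cases}\le0&\text{at viscous points,}\\ >1&\text{at capillary points.}\end{cases}\tag{4.2}
$$

We call the maximal graphs *branches*. They are disjoint, and each is monotone and of constant type. By Corollary 3.2, there are infinitely many eigenvalues of each type for $\kappa=\kappa_2$.

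*Step 2. All sufficiently high branches are defined on the whole of $[\kappa_1,\kappa_2]$.* Call a branch *complete* if it is defined on this whole interval. A branch on which $z$ stays in a compact subset of $(R,\infty)$ is complete.

By compactness, only finitely many branches meet the line $z=R+1$. Take a capillary eigenvalue $z>R+1$ for $\kappa_2$ whose branch is not one of these. By (4.2), its branch stays in $[R+1,z]$, so it is complete.

We thus have infinitely many disjoint complete increasing branches. Their values at $\kappa_1$ are distinct eigenvalues, so they tend to infinity. Fix one of these branches. Every branch that has a point above it is trapped between two complete branches, and is therefore complete.

*Step 3. A gap opens.* Since both types occur infinitely often for $\kappa_2$, there are arbitrarily large consecutive eigenvalues $z_-<z_+$ with $z_-$ capillary and $z_+$ viscous. Let $z_\pm(\kappa)$ be their branches. By (4.2),

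$$
z_-(\kappa)\le\frac{\kappa}{\kappa_2}\,z_-,\qquad z_+(\kappa)\ge z_+,\qquad\kappa_1\le\kappa\le\kappa_2 .
$$

No point of $\Sigma$ lies strictly between these branches. Indeed, its branch would be complete and would give an eigenvalue in $(z_-,z_+)$ for $\kappa_2$.

Fix $\kappa_*\in(\kappa_1,\kappa_2)$ and put $w=\kappa_*/z_-$. If

$$
\frac{\kappa_1}{\kappa_*}\,z_-\le z\le z_-,\tag{4.3}
$$

then $\kappa=zw$ belongs to $[\kappa_1,\kappa_*]$, and

$$
z_-(\kappa)\le\frac{\kappa_*}{\kappa_2}\,z<z<z_+(\kappa).
$$

Hence $\mathcal K(z,w)=\{0\}$ on the whole interval (4.3). Its length is a fixed multiple of $z_-$. For large $z_-$ this contradicts Lemma 2.1. ∎

*Proof of Theorem 1.1.* Each $\Omega_h$ satisfies the assumptions of Section 1. By Proposition 5.1 below, (4.1) holds in $\Omega_h$ for a residual set of $h$. Apply Proposition 4.1. ∎

**Remark 4.2.** For rotation invariant data, (4.1) fails because of the multiplicities of the spherical harmonics. So there is no conflict with the results obtained by separation of variables. Theorem 1.1 does not exhibit an explicit vessel. When there is a contact line, we do not know whether $\mathcal I(\Omega)$ can have positive measure.

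## 5. Appendix

Here we prove that (4.1) holds for a generic wall. We write $\pi=(z,w,h)\in(0,\infty)^2\times\mathcal O$ and denote by $\mathcal K(\pi)$ the corresponding kernel in $\Omega_h$. The *patch* is the part of the wall lying over $\omega$. Functions on it are regarded as functions of $x'$.

**Proposition 5.1.** *The set of $h\in\mathcal O$ such that $\dim\mathcal K(z,w,h)\ge2$ for some $z,w>0$ is meagre.*

We use the following form of transversality.

**Lemma 5.2.** *Let $Y$ be a manifold of dimension $d$. Let $f$ be a map with values in a Banach space, defined near $(y_0,h_0)\in Y\times\mathcal O$ and of class $C^1$ when $h$ is measured in some $C^l$ norm. Assume that $\partial_hf(y_0,h_0)$ has rank greater than $d$. Then the zeros of $f$ in some neighbourhood of $(y_0,h_0)$ project onto a nowhere dense subset of $\mathcal O$.*

*Proof.* After composing with linear functionals, we may assume that $f$ takes values in $\mathbb R^{d+1}$ and that its derivative along suitable directions $k_0,\dots,k_d$ is invertible. This persists on $A\times\mathcal O'$, where $A$ is a compact neighbourhood of $y_0$ and $\mathcal O'$ is an open neighbourhood of $h_0$. The projection of the zeros in $A\times\mathcal O'$ is closed in $\mathcal O'$.

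For fixed $h\in\mathcal O'$, the zeros of $(y,t)\mapsto f(y,h+\sum t_ik_i)$ with $y\in A$ and $t$ small lie in a $C^1$ manifold of dimension $d$. Their projection to $t\in\mathbb R^{d+1}$ has measure zero. So the projection to $\mathcal O'$ has empty interior. ∎

*Proof of Proposition 5.1.* Fix $m\ge2$ and let $Z_m=\{\pi:\dim\mathcal K(\pi)=m\}$. All parameter spaces below are second countable. It therefore suffices to prove that the part of $Z_m$ near a given $\pi_0\in Z_m$ has meagre projection to $\mathcal O$.

*Step 1. Dependence on the wall.* Choose the fields $\psi_i$ of Section 2 at $\pi_0=(z_0,w_0,h_0)$. Map $\Omega_{h_0}$ onto $\Omega_h$ by

$$
x\longmapsto\Big(x',\ x_3+\chi\big(x_3-\varphi(x')-h_0(x')\big)(h-h_0)(x')\Big).
$$

Here $\chi(0)=1$, and $\operatorname{supp}\chi$ is so small that the map is the identity near $\overline\Gamma$ and on the supports of the $\psi_i$.

The Piola transformation identifies the spaces $\mathcal W$ of the two domains. The coefficients of the transported forms are rational in $h$ and its derivatives. So (2.5) remains invertible, and (2.6) defines $u_j(\pi)$ and $F(\pi)$ holomorphically in a complex neighbourhood of $\pi_0$ in $\mathbb C^2\times C^l$.

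For large $l$, the local elliptic estimates for the Stokes Dirichlet problem bound the transported $u_j$ in $H^4$ near the closed patch. They are therefore also holomorphic with values in this space. For real $\pi$ with smooth $h$, the $u_j$ are real and smooth up to the patch.

Near $\pi_0$ we have $Z_m=\{F=0\}$. Fix $\pi$ in this set. On the patch, $u_j=0$ and $\operatorname{div}u_j=0$. Hence $\tau_j:=\partial_nu_j$ is tangential, and

$$
\nabla u_j=\tau_j\otimes n,\qquad 2e(u_j)n=\tau_j .
$$

Vary $h$ in a direction $k\in C_0^\infty(\omega)$, and denote by a dot the derivative at a fixed point of space. The normal velocity of the wall is $V=n_3k$, where $n_3\neq0$. Differentiating (2.6) and the no-slip condition gives

$$
-\Delta\dot u_j+\nabla\dot p_j-z\dot u_j=\sum_i\dot F_{ij}\psi_i,\qquad\operatorname{div}\dot u_j=0,\qquad \dot u_j|_S=-V\tau_j .\tag{5.1}
$$

Moreover $(\dot u_j,\psi_i)=0$, and $\dot u_j$ satisfies the same conditions on $\Gamma$ as $u_j$. Green's formula for $\dot u_j$ and $u_i$ yields the Hadamard formula

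$$
\dot F_{ij}=-\int_SV\,\tau_i\cdot\tau_j .\tag{5.2}
$$

Subtract from $\dot u_j$ a solenoidal extension of $-V\tau_j$ that vanishes on $\Gamma$. The invertibility of (2.5) then gives, for every $c\in\mathbb R^m$,

$$
\Big\|\sum_j c_j\dot u_j\Big\|_{H^1}+|\dot Fc|\le C\Big\|V\sum_jc_j\tau_j\Big\|_{H^{1/2}}.\tag{5.3}
$$

For $c\in\mathbb C^2$ write $u_c=c_1u_1+c_2u_2$ and $\tau_c=c_1\tau_1+c_2\tau_2$. For a real symmetric $2\times2$ matrix $A$ put

$$
q_A=\sum_{i,j\le2}A_{ij}\,\nabla u_i:\nabla u_j .
$$

On the patch, $q_A=\sum A_{ij}\,\tau_i\cdot\tau_j$. We divide the points of $Z_m$ near $\pi_0$ into three classes, and show that each class has meagre projection.

*Step 2. Points where $\tau_c=0$ on a disc $\omega'\subset\omega$ for some real unit vector $c$.* We may take $\omega'$ from a fixed countable family. Consider the map

$$
f(z,w,c,h)=\nabla u_c|_{\omega'}\in L^2(\omega').
$$

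It vanishes at the point under consideration. For $k\in C_0^\infty(\omega')$, (5.3) gives $\dot u_c=0$. So the derivative of $f$ in the direction $k$ is $k\,\partial_3\nabla u_c$. This operator in $k$ has infinite rank unless $\partial_3\nabla u_c=0$ on $\omega'$.

In the latter case all derivatives of $u_c$ of order at most two vanish on this part of the wall, because $\partial_3$ is transversal to it. The equation shows that the pressure is constant there. After subtracting this constant, we may extend the velocity and the pressure by zero across the wall, and they still solve the system.

The extended velocity satisfies $\Delta(\Delta+z)u_c=0$, so it is analytic. It vanishes on an open set, and hence throughout $\Omega_h$. This contradicts $(u_c,\psi_i)=c_i$ for $i=1,2$.

The rank is therefore infinite. Lemma 5.2, with $y=(z,w,c)$ and $d=3$, shows that this class has meagre projection.

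*Step 3. Points outside the first class where $q_A=0$ on $\omega$ for some $A$ with $|A|=1$.* Consider the map $f(z,w,A,h)=q_A|_\omega\in L^2(\omega)$. Its derivative in the direction $k$ is

$$
\mathcal Dk=k\,\partial_3q_A+2\sum_{i,j\le2}A_{ij}\,\partial_n\dot u_i\cdot\tau_j .
$$

Choose a smooth domain $\Omega'\subset\Omega_h$ whose boundary contains a neighbourhood, in the wall, of the closed patch. For a tangential field $g$ on $\partial\Omega'$, let $v$ solve the homogeneous Stokes system in $\Omega'$ with boundary value $g$. This problem is elliptic, so $g\mapsto(\partial_nv)_{\tan}$ is a classical pseudodifferential operator of order one. Its principal symbol is obtained from the half-space problem (see [GS]).

Let $y$ be the distance to the boundary of the half-space. The tangential part of the solution is $ge^{ix'\cdot\xi-|\xi|y}$ if $g\perp\xi$, and $g(1-|\xi|y)e^{ix'\cdot\xi-|\xi|y}$ if $g\parallel\xi$. So the principal symbol is

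$$
|\xi|\,I+|\xi|^{-1}\,\xi\otimes\xi .
$$

Take $g=-V\tau_i$. Then $\dot u_i-v$ vanishes on the wall near the closed patch. By (5.1), (5.3) and local regularity, its $H^2$ norm near the patch is at most $C\|k\|_{H^{1/2}}$. Thus, up to an operator bounded from $H^{1/2}$ to $L^2$, $\mathcal D$ is pseudodifferential of order one. Since $q_A=0$ on $\omega$, its principal symbol is

$$
-2n_3|\xi|^{-1}\sum_{i,j\le2}A_{ij}(\xi\cdot\tau_i)(\xi\cdot\tau_j).\tag{5.4}
$$

This symbol is not identically zero. Indeed, a non-zero quadratic form in two variables factors over $\mathbb C$. So the sum in (5.4) equals $(\xi\cdot\tau_c)(\xi\cdot\tau_{c'})$ for fixed $c,c'\in\mathbb C^2\setminus\{0\}$. If it vanished for all tangent vectors $\xi$, then at each point of the patch $\tau_c=0$ or $\tau_{c'}=0$. One of the two fields would vanish on a disc. Taking real and imaginary parts, we would be in the first class.

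Now take $k_N=\chi_0(x')e^{iNx'\cdot\xi_0}$, with $0\ne\chi_0\in C_0^\infty(\omega)$ supported where the symbol does not vanish in the direction $\xi_0$. The functions $N^{-1}\mathcal Dk_N$ converge to zero weakly in $L^2(\omega)$, but not strongly. So the complexification of $\mathcal D$, and hence $\mathcal D$ itself, has infinite rank. Lemma 5.2, with $y=(z,w,A)$ and $d=4$, shows that this class has meagre projection.

*Step 4. The remaining points.* Here $q_A\not\equiv0$ on $\omega$ for every $A\ne0$. By (5.2), no non-trivial linear combination of $\dot F_{11},\dot F_{12},\dot F_{22}$ vanishes for all $k$. So the map $f=(F_{11},F_{12},F_{22})$ has $h$-derivative of rank three. It vanishes on $Z_m$ near $\pi_0$, and Lemma 5.2 applies with $y=(z,w)$ and $d=2$.

Taking the union over the three classes and over $m\ge2$ completes the proof. ∎
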